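\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\mR}{\mathbf{R}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\mD}{\mathscr{D}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\mN}{\mathscr{N}}
\newcommand{\mH}{\mathscr{H}}
\newcommand{\mK}{\mathscr{K}}
\newcommand{\mG}{\mathscr{G}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[Inverse scattering for $N$-body operators]{Inverse scattering at fixed energy for $N$-body Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the scattering matrix of an $N$-body Schr\"odinger operator at one positive energy determines the $N$-body force when the interactions in the proper subsystems are known. The scattering matrices on any set of positive energies with positive measure determine all the interactions. The particles move in dimension $d \geq 3$, and the interactions are smooth and exponentially decaying. They may be large, and the subsystems may have bound states. The proof carries an orthogonality identity from scattering solutions to complex geometrical optics solutions, by an analytic Fredholm argument which proceeds by induction over the subsystems.
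\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We study the recovery of the interactions in a quantum system of several particles from scattering at finite energy. The Hamiltonian is
\begin{equation*}
H = -\Delta + V, \qquad V(x) = \sum_{a \neq 0} V_a(x^a),
\end{equation*}
acting in a Euclidean space $X$. The index $a$ labels a finite family of distinct subspaces $X^a$ which is closed under sums and contains $X^0 = \{0\}$ and $X^* = X$. We write $X_a = (X^a)^{\perp}$, denote the components of $x$ in $X^a$ and $X_a$ by $x^a$ and $x_a$, and write $b \leq a$ if $X^b \subseteq X^a$. Our assumptions are
\begin{gather}
V_a \in C^{\infty}(X^a ; \mR), \qquad \abs{\partial^k V_a(y)} \leq C_k e^{-\gamma \abs{y}} \ \text{ for all } k, \label{v_assumption} \\
\dim X^a - \dim X^b \geq 3 \quad \text{whenever } b < a, \label{dim_assumption}
\end{gather}
where $\gamma > 0$ may be arbitrarily small.

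For $N$ particles in $\mR^d$, the space $X$ is the configuration space with the center of mass removed, $a$ runs over the partitions of the particles into clusters, and $X^a$ is the space of internal coordinates of the clusters. Then \eqref{dim_assumption} says that $d \geq 3$. The $V_a$ include the pair potentials, the three-body forces and so on, up to the $N$-body force $V_*$.

The subsystem Hamiltonian $H^a$ is the operator $-\Delta + \sum_{0 < b \leq a} V_b$ in $X^a$. A \emph{channel} is a triple $\alpha = (a,\mu_{\alpha},\psi_{\alpha})$ where $a < *$ and $\psi_{\alpha}$ is a normalized eigenfunction of $H^a$ with eigenvalue $\mu_{\alpha}$. This includes the free channel $(0,0,1)$. The scattering matrix $\Sigma_{\lambda}$ at energy $\lambda$ has one block $\Sigma_{\lambda,\beta\alpha}$ for each pair of channels, and is defined in Section \ref{sec:preliminaries}. Our first result is that one energy determines the $N$-body force.

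\begin{thm} \label{thm:main}
Let $H$ and $H'$ satisfy \eqref{v_assumption} and \eqref{dim_assumption}, and let $V_a = V_a'$ for all $a < *$. If $\Sigma_{\lambda} = \Sigma_{\lambda}'$ for one $\lambda > 0$, then $V_* = V_*'$.
\end{thm}

In the second result nothing is known about the subsystems. The two operators may then have different channels, and we only compare the channels which they share.

\begin{thm} \label{thm:all}
Let $H$ and $H'$ satisfy \eqref{v_assumption} and \eqref{dim_assumption}, and let $I \subseteq (0,\infty)$ have positive measure. Suppose that $\Sigma_{\lambda,\beta\alpha} = \Sigma_{\lambda,\beta\alpha}'$ for $\lambda \in I$ whenever $\alpha$ and $\beta$ are channels of both operators. Then $V_a = V_a'$ for all $a$.
\end{thm}

Let us compare these theorems with earlier work. For two particles, Theorem \ref{thm:main} is due to Novikov \cite{novikov}. Uhlmann and Vasy \cite{uv_fixed} gave another proof, developing an argument of Melrose \cite{melrose} and using the complex geometrical optics solutions of Sylvester and Uhlmann \cite{su}. Magnetic potentials were treated by Eskin and Ralston \cite{er} and by P\"aiv\"arinta, Salo and Uhlmann \cite{psu}.

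For three or more particles, interactions can be recovered from the high energy limit of the scattering operator, see Wang \cite{wang} and Enss and Weder \cite{ew}. Less is known at finite energy. In the three-body problem, Vasy \cite{vasy} showed that the singularities of the free-to-free block at an energy $\lambda > 0$ contain the two-body scattering matrices at energies in $(0,\lambda)$. This gives the pair potentials, but these singularities do not detect a rapidly decaying three-body force. Uhlmann and Vasy \cite{uv_three}, \cite{uv_nbody} constructed exponentially growing solutions for many-body operators. They showed that two-cluster scattering at low energies determines the Fourier transform of an effective interaction in a ball, provided that the unknown interactions are small. We are not aware of an earlier theorem which recovers a many-body force of arbitrary size from a bounded set of energies.

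Our data are larger than those of \cite{uv_three}, \cite{uv_nbody}, since the energy is positive and all channels are observed. We do not treat the problem with two-cluster data only. We also leave open whether the set $I$ in Theorem \ref{thm:all} can be a single point for general $N$.

The plan of the proof of Theorem \ref{thm:main} is taken from \cite{psu} and \cite{uv_fixed}:

\begin{enumerate}
\item[1.]
Equality of the scattering matrices makes $V_*' - V_*$ orthogonal to products of scattering solutions.
\item[2.]
By density, the same holds for solutions which grow at a small exponential rate.
\item[3.]
Analytic continuation extends the identity to solutions with large complex frequency, and these give the Fourier transform of $V_*' - V_*$.
\end{enumerate}

The new difficulty is in Step 3. In the two-body case one composes the potential with the Faddeev Green operator and obtains an analytic family of compact operators. Here $V$ does not decay along the planes $X_a$, so compactness is lost, and each subsystem contributes a continuum of complex energies. We deal with this by constructing left inverses for the subsystems in exponentially weighted spaces, which are meromorphic in the energy near every point of $\mC$, including the thresholds. They lead to an $N$-body form of the Paley-Wiener division lemma \cite[Lemma 2.5]{psu}: if $\lambda > 0$ and $e^{\kappa \cdot x} w \in L^2$ for an open set of vectors $\kappa$, then $w$ inherits the exponential bounds of $(H-\lambda)w$ (Proposition \ref{prop:division}). The density argument of Step 2 can then be repeated along a chain of small balls of growth rates $\kappa$, leading from the origin to infinity.

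Section \ref{sec:preliminaries} recalls the direct scattering theory and carries out Steps 1 and 2. Complex geometrical optics solutions are constructed in Section \ref{sec:cgo}. Section \ref{sec:analytic} contains the left inverses and the division result, and the two theorems are proved in Section \ref{sec:uniqueness}.

\section{Preliminaries} \label{sec:preliminaries}

We write $I_a = \sum_{b \not\leq a} V_b$ and $H_a = H - I_a$. Thus $H_a$ is the sum of $H^a$ and the free Hamiltonian in $X_a$. Each $H^a$ is itself an operator satisfying \eqref{v_assumption} and \eqref{dim_assumption}. Objects related to $H'$ carry a prime.

\subsection{Function spaces}

The norm and inner product of $L^2$ are $\norm{\,\cdot\,}$ and $(\,\cdot\,|\,\cdot\,)$. We set $\br{x} = (1+\abs{x}^2)^{1/2}$ and $L^2_s = \br{x}^{-s} L^2$. For $\kappa \in X$ and $\varepsilon \geq 0$, let $\mH_{\kappa,\varepsilon}$ be the Hilbert space with norm
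\begin{equation*}
\norm{w}_{\kappa,\varepsilon} = \norm{e^{\kappa \cdot x + \varepsilon \abs{x}} w},
\end{equation*}
and write $\norm{w}_{\kappa} = \norm{w}_{\kappa,0}$. By H\"older's inequality, the set of $\kappa$ with $\norm{w}_{\kappa} < \infty$ is convex. We denote its interior by $K_w$.

If $K \subseteq X$ is open and convex, $\mD(K)$ is the Fr\'echet space of functions with $\norm{w}_{\kappa} < \infty$ for all $\kappa \in K$. Its dual for the pairing $\int uw \,dx$ is the space $\mE(K)$ of finite sums $\sum e^{\kappa_j \cdot x} u_j$ with $\kappa_j \in K$ and $u_j \in L^2$. If $K$ contains the closed ball with center $\kappa$ and radius $\varepsilon$, then $e^{\kappa \cdot x + \varepsilon \abs{x}}$ is bounded by a finite sum of such exponentials. Hence
\begin{equation} \label{inclusions}
\mD(K) \subseteq \mH_{\kappa,\varepsilon}, \qquad e^{\kappa \cdot x + \varepsilon \abs{x}} L^2 \subseteq \mE(K).
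\end{equation}
For a fixed energy $\lambda > 0$, the solutions with growth rates in $K$ form the space
\begin{equation*}
\mN(K) = \{ u \in \mE(K) \,;\, (H-\lambda)u = 0 \}.
\end{equation*}

We have $e^{\kappa \cdot x} H e^{-\kappa \cdot x} = H + 2\kappa \cdot \nabla - \abs{\kappa}^2$. By ellipticity, $e^{\kappa \cdot x} w$ is in the Sobolev space $H^2$ whenever $w$ and $(H-E)w$ are in $\mH_{\kappa,0}$. Approximation by $C^{\infty}_c$ functions therefore gives
\begin{equation} \label{green}
\int u \,(H-\lambda) w \,dx = 0 \quad \text{if } u \in \mN(K) \text{ and } w, (H-\lambda)w \in \mD(K).
\end{equation}
Taking real parts of the quadratic form, we also see that $H-E$ is invertible in $\mH_{\kappa,0}$, with
\begin{equation} \label{negative}
\norm{(H-E)^{-1}}_{\mH_{\kappa,0} \to \mH_{\kappa,0}} \leq 1, \quad \text{if } \re E \leq -\norm{V}_{L^{\infty}} - \abs{\kappa}^2 - 1.
\end{equation}

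\subsection{Resolvents}

Let $R(E) = (H-E)^{-1}$, let $Z = x \cdot \nabla + \frac{1}{2} \dim X$, and let $A = -iZ$ be the generator of dilations. By \eqref{v_assumption}, all iterated commutators of $H$ with $A$ are $H$-bounded. We will use the following known facts.

\begin{enumerate}
\item[(R1)]
The operators $H^a$, including $H$, have no positive eigenvalues \cite{fh}. The Mourre estimate \cite{pss} thus holds without a compact error at each $\lambda > 0$. Equivalently, for some $c > 0$ the operator $M = [H,Z] = -2\Delta - x \cdot \nabla V$ satisfies
\begin{equation} \label{mourre}
(Mv|v) \geq c \norm{v}^2 - C \norm{(H-\lambda)v}^2, \qquad v \in H^2.
\end{equation}
\item[(R2)]
For $s > 1/2$ the limits $R(\lambda \pm i0)$ exist as maps $L^2_s \to L^2_{-s}$ and as maps $\br{A}^{-s} L^2 \to \br{A}^s L^2$, and they are continuous in $\lambda > 0$ \cite{pss}, \cite{jmp}.
\item[(R3)]
For $\lambda > 0$ the operators $\br{A} 1_{\{\mp A \geq 0\}} R(\lambda \pm i\varepsilon) \br{A}^{-2}$ are bounded on $L^2$, uniformly for $0 < \varepsilon < 1$ \cite{jmp}, \cite{jensen}.
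\end{enumerate}

We write $\delta(H-\lambda) = \frac{1}{2\pi i}(R(\lambda+i0) - R(\lambda-i0))$. This operator has a real symmetric kernel, and its range consists of solutions of $(H-\lambda)u = 0$. The next lemma is proved by the virial argument of Froese and Herbst \cite{fh}.

\begin{lemma} \label{lemma:decay}
Given $\lambda > 0$, there is $r \in (0,\gamma/4)$ with the following property. If $e^{\gamma \abs{x}/2} \partial^k f \in L^2$ for $\abs{k} \leq 2$ and $\delta(H-\lambda) f = 0$, then $f = (H-\lambda)w$ for some $w \in \mH_{0,r}$.
\end{lemma}
\begin{proof}
Let $w = R(\lambda+i0)f = R(\lambda-i0)f$. Since $f$ is in the domain of $A^2$, (R2) and (R3) with both signs show that $w$ is in the domain of $A$. In particular $w \in L^2$, and then $w \in H^2$.

For $0 < \sigma \leq 1$ and $0 < r < \min(1,\gamma/4)$, let $F = r\br{x}/(1+\sigma \br{x})$ and $v = e^F w$. For fixed $\sigma$ the functions $F$ and $x \cdot \nabla F$ are bounded, so $v \in H^2$ and $Zv \in L^2$. We have $\nabla F = gx$ with $g = r \br{x}^{-1} (1+\sigma\br{x})^{-2} > 0$, and
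\begin{equation} \label{v_equation}
(H-\lambda) v = e^F f - 2gZv + hv, \qquad h = \abs{\nabla F}^2 - x \cdot \nabla g.
\end{equation}
Uniformly in $\sigma$, the functions $gx$, $g$, $h$ and $x \cdot \nabla h$ are $O(r)$. Thus \eqref{v_equation} and the elliptic estimate for $\norm{\nabla v}$ give, for small $r$,
\begin{equation*}
\norm{(H-\lambda)v} \leq C \norm{e^F f} + Cr \norm{v}.
\end{equation*}
Since $Z$ is skew-adjoint and $2\re(hv|Zv) = -((x \cdot \nabla h)v|v)$, we also get
\begin{equation*}
(Mv|v) = 2 \re ((H-\lambda)v|Zv) \leq 2 \norm{Z e^F f} \norm{v} - 4 \norm{g^{1/2} Zv}^2 + Cr \norm{v}^2.
\end{equation*}
Insert these two bounds in \eqref{mourre}. If $r$ is small, independently of $f$, we obtain $\norm{v} \leq C(\norm{e^F f} + \norm{Z e^F f})$. The right side is bounded as $\sigma \to 0$, so $e^{r\br{x}} w \in L^2$.
\end{proof}

\subsection{Scattering matrix}

For a channel $\alpha = (a,\mu_{\alpha},\psi_{\alpha})$, let $H_{\alpha} = -\Delta + \mu_{\alpha}$ in $L^2(X_a)$ and $J_{\alpha} f = \psi_{\alpha} \otimes f$. The wave operators and scattering operators are
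\begin{equation*}
W_{\alpha}^{\pm} f = \lim_{t \to \pm \infty} e^{itH} J_{\alpha} e^{-itH_{\alpha}} f, \qquad S_{\beta\alpha} = (W_{\beta}^+)^* W_{\alpha}^-.
\end{equation*}
The Fourier transform in polar coordinates identifies $L^2(X_a)$ with the space $L^2((\mu_{\alpha},\infty); G_{\alpha})$, where $G_{\alpha}$ is the $L^2$ space of the unit sphere of $X_a$, and turns $H_{\alpha}$ into multiplication by $\lambda$. In this representation $S_{\beta\alpha}$ is multiplication by an operator $\Sigma_{\lambda,\beta\alpha} : G_{\alpha} \to G_{\beta}$.

Choose an orthonormal basis of each eigenspace of each $H^a$, $a < *$, and let $\alpha$ run over the resulting channels. Set $W^{\pm} = \oplus W_{\alpha}^{\pm}$, $S = (W^+)^* W^-$ and $G = \oplus G_{\alpha}$. All channels are open at energies $\lambda > 0$ by (R1), and the blocks $\Sigma_{\lambda,\beta\alpha}$ form the \emph{scattering matrix} $\Sigma_{\lambda}$ on $G$. The wave operators are complete \cite{ss}, \cite{graf}. The theory at individual energies is due to Skibsted \cite{sk1}, \cite{sk2}, and we need the following part of it.

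\begin{enumerate}
\item[(S)]
The function $\lambda \mapsto \Sigma_{\lambda}$ has a weakly continuous version on $(0,\infty)$. For $s > 1/2$ there are weakly continuous families of bounded operators $\Gamma^{\pm}(\lambda) : L^2_s \to G$ such that $((W^{\pm})^* f)(\lambda) = \Gamma^{\pm}(\lambda) f$ for almost every $\lambda > 0$, and
\begin{equation} \label{parseval}
\Gamma^{\pm}(\lambda)^* \Gamma^{\pm}(\lambda) = \delta(H-\lambda) \quad \text{for every } \lambda > 0.
\end{equation}
\end{enumerate}

We always use the continuous version of $\Sigma_{\lambda}$. For almost every $\lambda$, the operators $\Gamma^{\pm}(\lambda)$ and \eqref{parseval} are already provided by completeness and (R2), and this would suffice for Theorem \ref{thm:all}.

We can now complete Steps 1 and 2.

\begin{prop} \label{prop:identity}
Assume the hypotheses of Theorem \ref{thm:main}, and write $Q = V_*' - V_*$. There is a ball $K_0$ centered at $0$ such that
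\begin{equation*}
\int Q u u' \,dx = 0 \quad \text{for all } u \in \mN(K_0), \ u' \in \mN'(K_0).
\end{equation*}
\end{prop}
\begin{proof}
The two operators have the same channels. Let $f$ and $g$ have finitely many channel components, which are bounded and compactly supported in $(0,\infty)$ as functions of the energy. By the definition of the wave operators, the function
\begin{equation*}
c(t) = (e^{-itH'} W'^{-} f \,|\, e^{-itH} W^+ g)
\end{equation*}
tends to $(Sf|g)$ as $t \to -\infty$ and to $(S'f|g)$ as $t \to +\infty$. Its derivative is $-i(Q e^{-itH'} W'^{-} f \,|\, e^{-itH} W^+ g)$. By (S) we have, in $L^2_{-s}$,
\begin{equation*}
e^{-itH} W^+ g = \int e^{-itE} \Gamma^+(E)^* g(E) \,dE,
\end{equation*}
and similarly for $W'^{-} f$. Integrating $c'(t)$ and using the Plancherel theorem in $t$, we get for almost every $E > 0$
\begin{equation} \label{difference}
\Sigma_E' - \Sigma_E = -2\pi i \,\Gamma^+(E) \,Q \,\Gamma'^{-}(E)^*.
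\end{equation}
For fixed $g_0 \in G$, the functions $\Gamma^{\pm}(E)^* g_0$ are weakly continuous in $L^2_{-s}$, and they solve $(H-E)u = 0$ by \eqref{parseval}. By elliptic regularity they are norm continuous in $L^2_{\mathrm{loc}}$, and the same is true for $H'$. Both sides of \eqref{difference} are therefore weakly continuous, and the formula holds at $E = \lambda$. With \eqref{parseval} this yields
\begin{equation*}
\delta(H-\lambda) \,Q \,\delta(H'-\lambda) = 0.
\end{equation*}

Let $r$ be as in Lemma \ref{lemma:decay} for both $H$ and $H'$, and let $K_0 = B(0,r)$. If $u' = \delta(H'-\lambda) \varphi$ with $\varphi \in C^{\infty}_c$, the lemma applies to $Qu'$, the derivatives of $u'$ being controlled by the equation. Thus $Qu' = (H-\lambda)w$ with $w \in \mD(K_0)$, and \eqref{green} gives $\int Q u u' \,dx = 0$ for all $u \in \mN(K_0)$. Now fix such a $u$. Since $\varphi$ was arbitrary, $\delta(H'-\lambda)(Qu) = 0$. Applying the lemma to $Qu$ and $H'$, and using \eqref{green} again, we obtain the identity for all $u' \in \mN'(K_0)$.
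\end{proof}

The last lemma of this section extracts the scattering operators $S^a_{\beta\alpha}$ of a subsystem $H^a$. It is a version of the cluster property of Hunziker \cite{hunziker}. A channel of $H^a$ is also a channel of $H$, and if its cluster index is $b$ then $L^2(X_b) = L^2(X^a \cap X_b) \otimes L^2(X_a)$.

\begin{lemma} \label{lemma:cluster}
Let $0 < a < *$, and choose $y \in X_a$ with $y^c \neq 0$ for all $c \not\leq a$. Let $U_s f = f(\,\cdot\, - sy)$. If $\alpha$ and $\beta$ are channels of $H^a$, then $U_s^* S_{\beta\alpha} U_s \to S^a_{\beta\alpha} \otimes \mathrm{Id}$ weakly as $s \to \infty$.
\end{lemma}
\begin{proof}
Such a vector $y$ exists because $X_a \cap X_c \neq X_a$ for $c \not\leq a$. The operators $U_s^* W_{\alpha}^{\pm} U_s$ are the wave operators of $H(s) = H_a + I_a(x+sy)$. Since $I_a(x+sy) \to 0$ pointwise and boundedly, $e^{itH(s)} \to e^{itH_a}$ strongly for each $t$.

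Let $b$ be the cluster index of $\alpha$, and let $f$ be a Schwartz function on $X_b$. The $t$-derivative of $e^{itH(s)} J_{\alpha} e^{-itH_{\alpha}} f$ has norm at most
\begin{equation} \label{cook}
\sum_{c \not\leq b} \norm{V_c(x^c + sy^c) J_{\alpha} e^{-itH_{\alpha}} f}.
\end{equation}
Fix $c \not\leq b$, and let $Y$ be the projection of $X^c$ to $X_b$. Then $\dim Y = \dim (X^b + X^c) - \dim X^b \geq 3$. The vector $x^c$ depends on $x_b$ only through its component in $Y$, and this dependence is injective. So $V_c(x^c + sy^c)$ is bounded in $L^2(Y)$, uniformly in $x^b$ and $s$. By the dispersive estimate in $Y$, the norm of $e^{-itH_{\alpha}} f$ in $L^{\infty}(Y ; L^2(X_b \cap Y^{\perp}))$ is $O(\br{t}^{-3/2})$. Thus \eqref{cook} is $O(\br{t}^{-3/2})$ uniformly in $s$.

We may now interchange the limits in $t$ and $s$. It follows that $U_s^* W_{\alpha}^{\pm} U_s$ converges strongly to the wave operator of $H_a$, which is that of $H^a$ tensored with the identity. The same holds for $\beta$.
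\end{proof}

\section{Complex geometrical optics solutions} \label{sec:cgo}

The identity in Proposition \ref{prop:identity} will eventually be applied to solutions which resemble $e^{i\rho \cdot x}$ with $\rho$ large and complex. We may allow the error term to grow at a small exponential rate. The solutions then follow from a Carleman estimate with a convex weight, in which each $V_a$ is absorbed by the convexity in the variable $x^a$.

\begin{prop} \label{prop:cgo}
Let $\nu \in X$ be a unit vector with $\nu^a \neq 0$ for all $a \neq 0$. If $\tau$ is large and $\rho \in X \otimes \mC$ satisfies $\rho \cdot \rho = \lambda$ and $\im \rho = -\tau\nu$, then $(H-\lambda)u = 0$ has a solution
\begin{equation*}
u_{\rho} = e^{i\rho \cdot x}(1 + v_{\rho}), \qquad \norm{e^{-\gamma \abs{x}/4} v_{\rho}} \leq C/\tau.
\end{equation*}
In particular, $u_{\rho} \in \mN(B(\tau\nu,\gamma/2))$.
\end{prop}
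\begin{proof}
Define
\begin{equation*}
\Psi = \varepsilon \sum_{a \neq 0} \br{x^a}, \qquad \phi = \tau \nu \cdot x + \Psi, \qquad m^2 = \sum_{a \neq 0} \br{x^a}^{-3},
\end{equation*}
where $\varepsilon > 0$ is so small that $\Psi \leq \gamma \br{x}/4$. Note that $\Psi \geq \varepsilon \br{x}$ and $\abs{V} \leq Cm$.

The operator $e^{\phi}(-\Delta-\lambda)e^{-\phi}$ has symmetric part $P_1 = -\Delta - \abs{\nabla \phi}^2 - \lambda$ and antisymmetric part $P_2 = 2\nabla \phi \cdot \nabla + \Delta \phi$. For $v \in C^{\infty}_c$ we have
\begin{align*}
\norm{(P_1+P_2)v}^2 &\geq ([P_1,P_2]v|v) \\
 &= \int \left( 4\phi''(\nabla v, \nabla \bar{v}) + \big( 4\phi''(\nabla \phi, \nabla \phi) - \Delta^2 \phi \big) \abs{v}^2 \right) dx.
\end{align*}
The Hessian of $\br{y}$ is at least $\br{y}^{-3}$ times the identity, and its fourth derivatives are $O(\br{y}^{-3})$. Also $\abs{(\nabla \phi)^a} \geq \tau \abs{\nu^a} - C$. For large $\tau$ the integral is therefore at least $c\tau^2 \norm{mv}^2$. Absorbing the potential, we get
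\begin{equation*}
\norm{m e^{\phi} w} \leq C \tau^{-1} \norm{e^{\phi} (H-\lambda) w}, \qquad w \in C^{\infty}_c.
\end{equation*}

By the Hahn-Banach theorem, if $m^{-1} e^{-\phi} f \in L^2$ then $(H-\lambda)u = f$ has a solution with $\norm{e^{-\phi} u} \leq C\tau^{-1} \norm{m^{-1} e^{-\phi} f}$. We take $f = -Ve^{i\rho \cdot x}$, for which $\abs{m^{-1} e^{-\phi} f} \leq Ce^{-\Psi} \in L^2$, and write the solution as $e^{i\rho \cdot x} v_{\rho}$. The last claim follows from \eqref{inclusions}.
\end{proof}

\section{Analytic dependence} \label{sec:analytic}

In this section the energy $E$ is complex. We prove two statements together. The first gives a left inverse of $H-E$, with an arbitrarily small loss in the weight, which depends analytically on $E$.

\begin{prop} \label{prop:left}
Let $\kappa \in X$, $\varepsilon > 0$ and $E_0 \in \mC$. In some disc centered at $E_0$ there is a family of bounded operators $L(E) : \mH_{\kappa,\varepsilon} \to \mH_{\kappa,0}$, holomorphic except possibly for a pole at $E_0$, such that
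\begin{equation*}
L(E)(H-E)w = w
\end{equation*}
whenever $E$ is not a pole and $w, (H-E)w \in \mH_{\kappa,\varepsilon}$. There is no pole if $E_0 \notin (-\infty,0]$.
\end{prop}

The second is the division result.

\begin{prop} \label{prop:division}
Let $\tilde{K} \subseteq X$ be open and convex. Suppose that $K_w$ meets $\tilde{K}$ and that $(H-E)w \in \mD(\tilde{K})$.
\begin{enumerate}
\item[(a)]
If $E > 0$, then $w \in \mD(\tilde{K})$.
\item[(b)]
For any $E \in \mC$, if $\tilde{K} = X$ then $0$ is in the closure of $K_w$.
\end{enumerate}
\end{prop}

The proof is by induction on $\dim X$. If $X = \{0\}$ then $H = 0$, and we take $L(E) = -1/E$. \emph{From now on we assume that Proposition \ref{prop:left} holds for $H^a$ whenever $a < *$.} We first deduce Proposition \ref{prop:division} for $H$, and then Proposition \ref{prop:left} for $H$.

The subsystems enter through the partial Fourier transform
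\begin{equation*}
\tilde{w}(z) = \int_{X_a} e^{-iz \cdot x_a} w(\,\cdot\,,x_a) \,dx_a, \qquad z \in X_a \otimes \mC.
\end{equation*}
Let $\mH^a_{\kappa^a,\varepsilon}$ be the weighted spaces on $X^a$, and for $\Omega \subseteq X_a$ let $T(\Omega)$ be the tube $\{ \im z \in \Omega \}$. Suppose that $w \in \mD(B^a \times \Omega)$, where $B^a$ contains the closed ball with center $\kappa^a$ and radius $\varepsilon$. Then $\tilde{w}$ is holomorphic in $T(\Omega)$ with values in $\mH^a_{\kappa^a,\varepsilon}$. If $g = (H_a - E)w$ is in the same space, then
\begin{equation} \label{fiber}
(H^a - E_z) \tilde{w}(z) = \tilde{g}(z), \qquad E_z = E - z \cdot z.
\end{equation}
When $E$ and $\im z$ stay bounded and $\abs{\re z}$ is large, \eqref{negative} applies to $H^a - E_z$ and gives
\begin{equation} \label{fiber_large}
\tilde{w}(z) = (H^a - E_z)^{-1} \tilde{g}(z).
\end{equation}
This inverse is holomorphic in $E_z$ and has norm at most one on $\mH^a_{\kappa^a,0}$.

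For a unit vector $\omega$, let $a(\omega)$ be the largest index $a$ with $\omega \in X_a$. Then $a(\omega) < *$, and
\begin{equation} \label{aomega}
\omega^b \neq 0 \quad \text{for all } b \not\leq a(\omega).
\end{equation}
It follows that $a(\omega') \leq a(\omega)$ for $\omega'$ near $\omega$.

We also need some facts about an open convex set $K$, see \cite[Section 25]{rockafellar}. A boundary point is \emph{regular} if it has only one supporting hyperplane. Regular points are dense in $\partial K$, and the outer unit normal is continuous on the set of regular points. If $\kappa_0$ is regular with normal $\omega$ and $v \cdot \omega < 0$, then any curve $\kappa_0 + sv + o(s)$ lies in $K$ for small $s > 0$.

\begin{proof}[Proof of Proposition \ref{prop:division}]
Write $K = K_w$ and suppose that the conclusion fails. We will find a point of $\partial K$ where $K$ is a cylinder, and continue $\tilde{w}$ across the boundary there.

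\emph{Choice of a boundary point.} In case (a), $O = \tilde{K}$ meets $\partial K$. In case (b), a segment from $0$ to a point of $K$ crosses $\partial K$ at a point $\kappa \neq 0$, and every outer normal $\omega$ at this point satisfies $\omega \cdot \kappa < 0$. Let $O$ be a neighborhood of the point in which this inequality remains true for all boundary points and their normals.

Choose a regular point $\kappa_1 \in O \cap \partial K$ for whose normal $\omega_1$ the index $a = a(\omega_1)$ is minimal. Then $a(\omega) = a$ for the normals $\omega$ at all nearby regular points. Near $\kappa_1$ the boundary is the graph of a concave function over $\omega_1^{\perp}$. The gradient of this function lies in $X_a$ wherever it exists, so the function does not depend on $\kappa^a$. Hence there is a product of balls $B^a \times B_a \subseteq O$, centered at $\kappa_1$, such that
\begin{equation*}
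K \cap (B^a \times B_a) = B^a \times \Omega
\end{equation*}
for an open convex set $\Omega \subseteq B_a$. We take the balls so small that $a(\omega) = a$ at all regular points in their product.

Since $\dim X_a \geq 3$, the set $\partial \Omega \cap B_a$ contains infinitely many regular points. We choose one of them, $\eta$, with normal $\omega$, so that
\begin{equation} \label{eta}
\eta \neq 0 \ \text{ in case (a)}, \qquad \eta \notin \mR\omega \ \text{ in case (b)}.
\end{equation}
This is possible in case (b) because $\omega \cdot \eta < 0$, so that $\eta \in \mR\omega$ can only hold at the point of $\overline{\Omega}$ nearest to the origin. Let $\kappa_0 = (\kappa_1^a,\eta)$. It is a regular point of $K$ with normal $\omega$.

\emph{Reduction to $H_a$.} If $b \not\leq a$, then $\omega^b \cdot \omega > 0$ by \eqref{aomega}, so $\kappa_0 - s\omega^b \in K$ for some $s \in (0,\gamma)$. Since $\abs{V_b} \leq C e^{-s\omega^b \cdot x}$, we have $\norm{V_b w}_{\kappa} < \infty$ for all $\kappa$ near $\kappa_0$. Thus
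\begin{equation*}
g = (H_a - E)w = (H-E)w - I_a w
\end{equation*}
also has $\norm{g}_{\kappa} < \infty$ for $\kappa$ near $\kappa_0$. Consequently there are $\varepsilon > 0$ and a ball $B \subseteq B_a$ centered at $\eta$ such that $\tilde{g}$ is holomorphic in $T(B)$ and $\tilde{w}$ is holomorphic in $T(B \cap \Omega)$, both with values in $\mH^a_{\kappa_0^a,\varepsilon}$. They satisfy \eqref{fiber} in the smaller tube.

\emph{Local continuation.} Let $\im z_0 = \eta$. We claim that $\tilde{w}$ extends holomorphically, with values in $\mH^a_{\kappa_0^a,0}$, to a ball centered at $z_0$. Let $L$ be the left inverse for $H^a$ near the energy $E_{z_0}$, and set
\begin{equation*}
W(z) = L(E_z) \tilde{g}(z).
\end{equation*}
This function agrees with $\tilde{w}$ in $T(\Omega)$ near $z_0$, so the claim holds if $L$ has no pole.

Suppose that $L$ has a pole at $E_{z_0}$. Then $W = F/q^p$, where $F$ is holomorphic near $z_0$ and $q(z) = z \cdot z - z_0 \cdot z_0$. We observe that $z_0 \notin \mC\omega$. In case (b) this follows from \eqref{eta}. In case (a) we have $E_{z_0} \leq 0$ by the induction hypothesis, so $z_0 \cdot z_0 = E - E_{z_0} > 0$. If $z_0 = \zeta\omega$, then $\zeta$ would be real and $\eta = 0$, against \eqref{eta}.

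Thus $\{q = 0\}$ is a smooth hypersurface near $z_0$, and there is a complex vector $v$ with $z_0 \cdot v = 0$ and $\omega \cdot v = -i$. The hypersurface contains a curve $z_0 + sv + O(s^2)$. Since $\omega \cdot \im v < 0$, this curve lies in $T(\Omega)$ for small $s > 0$. There $W$ is holomorphic, so $F$ vanishes on an open piece of the hypersurface. By the identity theorem, $F$ vanishes on all of it in a neighborhood of $z_0$, and $F/q$ is holomorphic. Repeating this $p$ times proves the claim.

\emph{Conclusion.} If two of the balls just obtained intersect, their intersection is convex and contains a point with imaginary part $\eta$. It therefore meets $T(\Omega)$, and the two extensions agree. For large $\abs{\re z_0}$ we use \eqref{fiber_large} to define the extension, on a ball of fixed radius. By compactness $\tilde{w}$ extends to $T(B_1)$ for a ball $B_1$ centered at $\eta$.

The norm of the extension is at most that of $\tilde{g}$ when $\abs{\re z}$ is large. After shrinking $B_1$, the extension is therefore square integrable over the planes $\im z = \text{const}$, uniformly in $B_1$. The Paley-Wiener theorem \cite[Theorem IX.13]{rs}, for functions with values in a Hilbert space, gives $\norm{w}_{\kappa_0 + s\omega} < \infty$ for small $s > 0$. But $\kappa_0 + s\omega \notin \overline{K}$, which contradicts the definition of $K$.
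\end{proof}

The first consequence locates the possible kernel.

\begin{lemma} \label{lemma:kernel}
If $E \notin (-\infty,0]$, $K_w \neq \emptyset$ and $(H-E)w = 0$, then $w = 0$.
\end{lemma}
\begin{proof}
If $E > 0$, then $w \in L^2$ by Proposition \ref{prop:division}(a), and $w = 0$ by (R1). If $E$ is not real, part (b) shows that $e^{\kappa \cdot x} w \in L^2$ for arbitrarily small $\kappa$. This function is in the kernel of $H + 2\kappa \cdot \nabla - \abs{\kappa}^2 - E$, which is invertible for small $\kappa$.
\end{proof}

Next we construct left inverses for the operators $H_a$. The free variable $x_a$ makes it possible to avoid the poles, by the mean value argument which Malgrange \cite{malgrange} used for division by polynomials.

\begin{lemma} \label{lemma:ga}
Let $a < *$, $\kappa \in X$, $\varepsilon > 0$ and $E_0 \in \mC$. For $E$ near $E_0$ there is a holomorphic family of bounded operators $G_a(E) : \mH_{\kappa,\varepsilon} \to \mH_{\kappa,0}$ such that $G_a(E)(H_a-E)w = w$ whenever $w, (H_a-E)w \in \mH_{\kappa,\varepsilon}$.
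\end{lemma}
\begin{proof}
If $g \in \mH_{\kappa,\varepsilon}$, then $\tilde{g}$ is holomorphic for $\abs{\im z - \kappa_a} < \varepsilon/2$ with values in $\mH^a_{\kappa^a,\varepsilon/2}$, and on compact sets it is bounded by $C\norm{g}_{\kappa,\varepsilon}$. We define $G_a(E) g$ by giving its partial Fourier transform at the points $z = \xi + i\kappa_a$. For $\abs{\xi} > R$, with $R$ large, we use the right side of \eqref{fiber_large}.

Let $\abs{\xi_0} \leq R$ and $z_0 = \xi_0 + i\kappa_a$, and let $L$ be the left inverse for $H^a$ on $\mH^a_{\kappa^a,\varepsilon/2}$ near the energy $E_0 - z_0 \cdot z_0$. Fix a unit vector $e \in X_a$. The polynomial $s \mapsto (z_0 + se) \cdot (z_0 + se)$ is not constant. Hence for some $r \in (0,\varepsilon/4)$, the operator $L(E_{z+se})$ is defined and has no pole when $\abs{s} = r$, $\xi$ is near $\xi_0$, and $E$ is near $E_0$. For these $\xi$ we use the expression
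\begin{equation*}
\frac{1}{2\pi i} \int_{\abs{s} = r} L(E_{z+se}) \,\tilde{g}(z+se) \,\frac{ds}{s}.
\end{equation*}
If $g = (H_a-E)w$, this equals $\tilde{w}(z)$ by \eqref{fiber} and the Cauchy formula. Finitely many neighborhoods of points $\xi_0$ cover $\{\abs{\xi} \leq R\}$, and we combine the expressions using a Borel partition which does not depend on $E$. The resulting operator is bounded and holomorphic by the Plancherel theorem.
\end{proof}

It remains to assemble the $G_a$. As in the geometric methods of $N$-body spectral theory \cite{agmon}, we use $H_{a(\omega)}$ in a cone around the direction $\omega$.

\begin{proof}[Proof of Proposition \ref{prop:left}]
Let $t = \varepsilon/2$ and $\mH = \mH_{\kappa,t}$. Fix a unit vector $\omega$. By \eqref{aomega}, the homogeneous function $t(\abs{x} - \omega \cdot x) + \gamma \abs{x^b}$ is positive for $x \neq 0$ if $b \not\leq a(\omega)$. Choose $\theta \in (0,t/2)$ so that all these functions are at least $2\theta \abs{x}$, and let $\kappa_{\omega} = \kappa + (t+\theta)\omega$. Then
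\begin{equation} \label{gain}
I_{a(\omega)} : \mH \to \mH_{\kappa_{\omega},\theta} \ \text{ is bounded}, \qquad \mH_{\kappa,\varepsilon} \subseteq \mH_{\kappa_{\omega},\theta}.
\end{equation}
Moreover, in a conic neighborhood of $\omega$ we have
\begin{equation} \label{cone}
\kappa_{\omega} \cdot x \geq \kappa \cdot x + (t+\theta/2)\abs{x}.
\end{equation}

Finitely many of these cones, belonging to directions $\omega_j$, cover $X \smallsetminus \{0\}$. Let $\chi_j$ be the characteristic functions of a subordinate Borel partition. Write $a_j = a(\omega_j)$, and let $G_j(E)$ be given by Lemma \ref{lemma:ga} for $a_j$ and the space $\mH_{\kappa_{\omega_j},\theta_j}$. Define
\begin{equation*}
\mG(E) = \sum_j \chi_j G_j(E), \qquad \mK(E) = \sum_j \chi_j G_j(E) I_{a_j}.
\end{equation*}
By \eqref{gain} and \eqref{cone}, these are holomorphic families of bounded operators
\begin{equation} \label{k_gain}
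\mG(E) : \mH_{\kappa,\varepsilon} \to \mH, \qquad \mK(E) : \mH \to \mH_{\kappa,t+\theta_0},
\end{equation}
where $\theta_0 = \min \theta_j/2$. If $w$ and $f = (H-E)w$ are in $\mH_{\kappa,\varepsilon}$, then $w = G_j(E)(f - I_{a_j} w)$ for each $j$, and hence
\begin{equation} \label{fredholm_eq}
w + \mK(E) w = \mG(E) f.
\end{equation}

Consider the holomorphic family of Hilbert space operators
\begin{equation*}
P(E) : \mH \to \mH \oplus e^{-\kappa \cdot x} H^{-2}, \qquad P(E) w = (w + \mK(E)w, \,(H-E)w).
\end{equation*}
By Lemma \ref{lemma:kernel}, $P(E)$ is injective for $E \notin (-\infty,0]$. We claim that $P(E_0)$ has closed range and finite dimensional kernel. Otherwise there are unit vectors $w_k \in \mH$ tending weakly to zero with $P(E_0) w_k \to 0$. Then $w_k$ and $Vw_k$ tend to zero in $H^{-1}_{\mathrm{loc}}$, so $\Delta w_k \to 0$ in $H^{-2}_{\mathrm{loc}}$, and $w_k \to 0$ in $L^2_{\mathrm{loc}}$ by ellipticity. On the other hand, \eqref{k_gain} gives
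\begin{equation*}
\norm{1_{\{\abs{x} > R\}} w_k}_{\mH} \leq \norm{P(E_0) w_k} + Ce^{-\theta_0 R}.
\end{equation*}
For large $R$ this contradicts $\norm{w_k}_{\mH} = 1$.

Thus $P(E_0)^* P(E_0)$ is Fredholm of index zero, and so is $P(E_1)^* P(E)$ for all $E_1$ and $E$ in a small disc around $E_0$. Take $E_1 = E_0$ if $E_0 \notin (-\infty,0]$, and otherwise let $E_1$ be a nonreal point of the disc. Then $P(E_1)^* P(E)$ is invertible at $E = E_1$. By the analytic Fredholm theorem \cite[Appendix C]{dz}, its inverse is meromorphic in the disc. We set
\begin{equation*}
L(E) f = (P(E_1)^* P(E))^{-1} P(E_1)^* (\mG(E) f, f).
\end{equation*}
This is a left inverse by \eqref{fredholm_eq}, and it is holomorphic at $E_0$ if $E_1 = E_0$. Shrinking the disc removes all poles other than $E_0$. The induction is complete.
\end{proof}

The outcome of this section is that $\mN(K)$ is dense in $\mN(\tilde{K})$, however small $K$ is and wherever it lies in $\tilde{K}$.

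\begin{prop} \label{prop:density}
Let $\lambda > 0$, and let $K \subseteq \tilde{K}$ be nonempty open convex sets. If $f \in \mD(\tilde{K})$ satisfies $\int fu \,dx = 0$ for all $u \in \mN(K)$, then the same holds for all $u \in \mN(\tilde{K})$.
\end{prop}
\begin{proof}
Let $\mathscr{R}$ be the space of functions $(H-\lambda)w$ such that $w$ and $(H-\lambda)w$ are in $\mD(K)$. For $\kappa \in K$ and small $\varepsilon$, Proposition \ref{prop:left} gives $\norm{w}_{\kappa} \leq C\norm{(H-\lambda)w}_{\kappa,\varepsilon}$ for such $w$. By \eqref{inclusions}, $\mathscr{R}$ is closed in $\mD(K)$. Its annihilator is contained in $\mN(K)$, since $w$ may be any test function. The Hahn-Banach theorem shows that $f = (H-\lambda)w$ with $w \in \mD(K)$. Then $w \in \mD(\tilde{K})$ by Proposition \ref{prop:division}(a), and the result follows from \eqref{green}.
\end{proof}

\section{Uniqueness results} \label{sec:uniqueness}

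\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $Q = V_*' - V_*$ satisfies $\abs{Q} \leq Ce^{-\gamma \abs{x}}$. If $K$ is an open ball of radius at most $\gamma/2$, multiplication by $Q$ maps $\mE(K)$ into $\mD(-K)$ and $\mE(-K)$ into $\mD(K)$. We call such a ball \emph{good} if
\begin{equation} \label{good}
\int Q u u' \,dx = 0 \quad \text{for all } u \in \mN(K), \ u' \in \mN'(-K).
\end{equation}
The ball $K_0$ in Proposition \ref{prop:identity} is good, and any ball contained in a good ball is good.

Let $K$ be good, and let $\tilde{K} \supseteq K$ be a ball of radius $\gamma/2$. If $u \in \mN(K)$, then $Qu \in \mD(-\tilde{K})$ annihilates $\mN'(-K)$. By Proposition \ref{prop:density} for $H'$, it annihilates $\mN'(-\tilde{K})$. So for any $u' \in \mN'(-\tilde{K})$, the function $Qu' \in \mD(\tilde{K})$ annihilates $\mN(K)$. By Proposition \ref{prop:density} for $H$, it annihilates $\mN(\tilde{K})$. Thus $\tilde{K}$ is good. In particular, a ball of radius $\gamma/2$ which meets a good ball is good. Using a finite chain of overlapping balls, we conclude that every ball of radius $\gamma/2$ is good.

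Now fix $\xi \in X$. Each $X_a$ with $a \neq 0$ has codimension at least three, so there is a unit vector $\nu \perp \xi$ with $\nu^a \neq 0$ for all $a \neq 0$. Let $e$ be a unit vector orthogonal to $\xi$ and $\nu$. For large $\tau$, put $\sigma = (\lambda + \tau^2 - \abs{\xi}^2/4)^{1/2}$ and
\begin{equation*}
\rho = \frac{\xi}{2} + \sigma e - i\tau\nu, \qquad \rho' = \frac{\xi}{2} - \sigma e + i\tau\nu.
\end{equation*}
Then $\rho \cdot \rho = \rho' \cdot \rho' = \lambda$ and $\rho + \rho' = \xi$. Proposition \ref{prop:cgo} gives solutions $u_{\rho} \in \mN(K)$ and $u_{\rho'}' \in \mN'(-K)$, where $K = B(\tau\nu,\gamma/2)$. Since $K$ is good,
\begin{equation*}
\int Q \,e^{i\xi \cdot x} (1 + v_{\rho})(1 + v_{\rho'}') \,dx = 0.
\end{equation*}
The terms containing $v_{\rho}$ or $v_{\rho'}'$ are $O(1/\tau)$ by the decay of $Q$. Letting $\tau \to \infty$, we find that $\int Q e^{i\xi \cdot x} \,dx = 0$ for every $\xi$. Hence $Q = 0$.
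\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We show that $V_a = V_a'$ by induction on $\dim X^a$. Suppose that $V_b = V_b'$ for all $b < a$. Then $H^a$ and $H'^{a}$ have the same channels, and these are channels of both $H$ and $H'$. If $a = *$, Theorem \ref{thm:main} applies at any $\lambda \in I$.

Let $a < *$, and let $\alpha$ and $\beta$ be channels of $H^a$. The hypothesis says that $(S_{\beta\alpha} - S_{\beta\alpha}') 1_I(H_{\alpha}) = 0$. Translations commute with $H_{\alpha}$, so Lemma \ref{lemma:cluster} gives
\begin{equation*}
\big( (S^a_{\beta\alpha} - S'^{a}_{\beta\alpha}) \otimes \mathrm{Id} \big) 1_I(H_{\alpha}) = 0.
\end{equation*}
After a Fourier transform in $x_a$, this means that the scattering matrices of the subsystems satisfy
\begin{equation*}
\Sigma^a_{E,\beta\alpha} = \Sigma'^{a}_{E,\beta\alpha} \quad \text{for almost every } (E,\xi_a) \text{ with } E > 0, \ E + \abs{\xi_a}^2 \in I.
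\end{equation*}
For all sufficiently small $E > 0$, the set of $\xi_a$ with $E + \abs{\xi_a}^2 \in I$ has positive measure. A basis of channels is countable, so $\Sigma^a_E = \Sigma'^{a}_E$ for almost every small $E > 0$. Theorem \ref{thm:main}, applied to $H^a$ and $H'^{a}$ at one such energy, gives $V_a = V_a'$.
\end{proof}

\end{document}
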